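# SEPARATION OF VARIABLES AND THE XXZ GAUDIN SUPERMAGNET

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend classical separation of variables for the XXZ Gaudin magnet to every Lie superalgebra $gl(m|n)$, for $L$-operators with poles of any order. The even separated variables lie on two spectral curves. There is also one canonical pair of odd variables for each point where a bosonic and a fermionic eigenvalue cross. The eigenvectors must be normalised in a new way at these points, and we construct the normalisation by a finite recursion. The method also separates the elliptic (XYZ) magnet for $gl(r|r)$ and the rational (XXX) magnet for $gl(m|n)$.

## 1. Introduction

The Hamilton–Jacobi equation of a Gaudin magnet can be solved by separating variables on its spectral curve. Kalnins, Kuznetsov and Miller [1] did this for $sl(2)$ with the trigonometric $r$-matrix, reached multiple poles by a limiting procedure, and left the elliptic case open. For ordinary matrices the classical problem is now settled in every rank, for rational, trigonometric and elliptic $r$-matrices [2–7]. The coordinates are the poles of an eigenvector normalised by a fixed covector.

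Much less is known for superalgebras. The models of rank one, $osp(1|2)$ and $gl(1|1)$, are studied in [8,9]. Beisert, Kazakov, Sakai and Zarembo [10] showed that the eigenvalues of a Lax supermatrix have poles with nilpotent residues where sheets of opposite parity cross. For quantum $gl(m|n)$ chains, separating bases generated by transfer matrices are known [11], while the construction of separated coordinates, possibly Grassmannian, is posed as an open question in [12]. We know of no separated canonical variables for $gl(m|n)$ in higher rank.

Here we construct them for the Gaudin magnet. We compute the symplectic form as a sum of residues, an idea of Krichever and Phong [13]. The new ingredient is the normalisation at the crossings, and we show at the end of Section 3 that the usual constant normalisation fails. Our results are classical and hold on a dense open part of the phase space. We make no claim about degenerate orbits or the quantum problem.

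We first set up the model. Fix signs $s_1,\dots,s_{m+n}$, of which $m$ are $+$ and $n$ are $-$, in any order. A supermatrix $X$ has even entries where $s_i=s_j$ and odd entries elsewhere. Its $i$-th row has *type* $s_i$, its diagonal blocks are $X_\pm$, and $\operatorname{str}X=\sum s_iX_{ii}$. The odd variables generate a nilpotent ideal $\mathfrak n$. A bar denotes the *body*, that is, reduction modulo $\mathfrak n$. If $n=0$, everything carrying the sign $-$ is to be omitted.

Choose distinct $a_1,\dots,a_\ell\in\mathbb C^*$, a signature $N_1,\dots,N_\ell$ with $N=\sum N_J\ge2$, and constants $K_i$. Put $A(z)=\prod(z-a_J)^{N_J}$, where $z=e^{2u}$. The XXZ $L$-operator is a supermatrix $L(z)$ such that $M=AL$ is a polynomial of degree at most $N$, $L(0)$ is lower triangular, $L(\infty)$ is upper triangular, and
$$L_{ii}(0)=K_i-\tfrac12h_i,\qquad L_{ii}(\infty)=K_i+\tfrac12h_i. \tag{1.1}$$
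Thus $h_i=\sum_J\operatorname{Res}_{a_J}L_{ii}\,dz/z$, and the principal parts at the $a_J$ are free and determine $L$. For simple poles,
$$L(z)=K+\sum_J\frac{zS_J^{>}+a_JS_J^{<}+\frac12(z+a_J)S_J^0}{z-a_J},$$
where $S_J^>,S_J^<,S_J^0$ are the upper, lower and diagonal parts of the spin $S_J$.

The linear $r$-matrix algebra is the Lie–Poisson bracket on the principal parts:
$$\{L_X,L_Y\}=L_{[X,Y]},\qquad L_X=\sum_J\operatorname{Res}_{a_J}\operatorname{str}(XL)\frac{dz}z, \tag{1.2}$$
for supermatrices $X,Y$ holomorphic near the $a_J$. Consider an orbit, on which $L$ has the principal parts of $\Gamma L^0\Gamma^{-1}$, with $L^0$ fixed and $\Gamma$ holomorphic and invertible near the $a_J$. Its symplectic form is the differential of Kirillov's potential
$$\theta=-\sum_J\operatorname{Res}_{a_J}\operatorname{str}(L\,\delta\Gamma\,\Gamma^{-1})\frac{dz}z. \tag{1.3}$$
Here $\delta$ is an even variation along the orbit, taken at fixed $z$. In our conventions the potential $y\,\delta x$ gives $\{y,x\}=1$, and for odd variables $-\eta\,\delta\xi$ gives $\{\xi,\eta\}=1$.

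Where $\bar L_+$ and $\bar L_-$ have no common eigenvalue, contour integrals of $(\lambda-L)^{-1}$ around their spectra give projectors $\Pi_\pm$. The rows fixed by $\Pi_\pm$ form a free module with a basis of type $\pm$. On it $L$ acts by a matrix with even entries, whose characteristic polynomial we call $P_\pm(z,\lambda)$. The generating function of the constants of the motion is
$$\operatorname{Ber}(\lambda-L(z))=P_+(z,\lambda)/P_-(z,\lambda). \tag{1.4}$$
In the same way, a simple eigenvalue of $\bar L$ lifts to an even eigenvalue $\lambda_i$ of $L$ with a projector $\pi_i$. We give it the sign $s_i$ of its block.

Apply this construction to $M$ near $a_J$. The first $N_J$ Taylor coefficients of the two characteristic polynomials depend only on the principal part of $L$ and are invariant under conjugation. These are the $N(m+n)$ Casimirs.

## 2. Variable Separation for the XXZ Supermagnet

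**Admissible points.** Let $i_\pm$ be the last index of sign $\pm$, and let $e_\pm$ be the corresponding unit row. Let $\bar B_+$ be the determinant of the rows $e_+\bar L_+^j$, $0\le j<m$, and define $\bar B_-$ likewise. Let $\bar R$ be the resultant of the characteristic polynomials of $\bar L_\pm$. Since $e_\pm$ is an eigenvector of $\bar L(\infty)$, the polynomials
$$A^{m(m-1)/2}\bar B_+,\qquad A^{n(n-1)/2}\bar B_-,\qquad A^{mn}\bar R$$
have degrees at most $g_+$, $g_-$ and $Nmn$, where
$$g_+=\tfrac12Nm(m-1)-(m-1),\qquad g_-=\tfrac12Nn(n-1)-(n-1).$$
Put $g=g_++g_-$. We call a point of phase space *admissible* if:

(a) the product of the three polynomials has degree $g+Nmn$, and its zeros are simple and different from $0$ and the $a_J$;

(b) the eigenvalues of $\bar L$ are distinct at $0$, at $\infty$ and at the zeros of the first two polynomials, and exactly two of them coincide at each zero of the third.

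A general point is admissible. Indeed, for $z\ne0,\infty,a_J$, evaluation at $z$ is an affine map of the bodies onto $gl(m)\oplus gl(n)$. There $\bar B_\pm=0$ says that $e_\pm$ annihilates an eigenvector, and $\bar R=0$ says that the blocks share an eigenvalue. These are distinct reduced irreducible hypersurfaces whose general points satisfy (b). Bertini's theorem therefore gives (a) and (b) at all such $z$.

At the remaining points, $\bar M(a_J)$ is arbitrary, and each of $\bar L(0)$ and $\bar L(\infty)$ is an arbitrary triangular pair. The degree $g_+$ is attained when the $1/z$ coefficient of the last row of $\bar L_+$, without its last entry, is cyclic for the leading $(m-1)\times(m-1)$ block of $\bar L_+(\infty)$. This holds generically, and the same argument applies to $g_-$.

From now on we work near an admissible point.

**The crossings.** Near a zero of $\bar R$, a holomorphic change of frame splits $L$ into $m+n-2$ simple eigenvalues $\lambda_j$ and one block
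$$l=\begin{pmatrix}l_+&\beta\\ \gamma&l_-\end{pmatrix}.$$
The function $\Delta=l_+-l_-$ has a simple zero $p$, which we call a *crossing*. For odd $b,c,b',c'$,
$$\left[\begin{pmatrix}0&b\\c&0\end{pmatrix},\begin{pmatrix}0&b'\\c'&0\end{pmatrix}\right]=(bc'-b'c)\,I, \tag{2.1}$$
so all double commutators of such matrices vanish. Hence
$$e^Xle^{-X}=\operatorname{diag}(\mu_+,\mu_-),\qquad X=\frac1\Delta\begin{pmatrix}0&\beta\\-\gamma&0\end{pmatrix},\qquad \mu_\pm=l_\pm+\frac{\beta\gamma}\Delta. \tag{2.2}$$
As observed in [10], the eigenvalues $\mu_\pm$ have a common residue
$$\nu=\operatorname{Res}_p\mu_\pm\frac{dz}z=\frac{\beta(p)\gamma(p)}{p\Delta'(p)},\qquad \nu^2=0.$$
By (2.2), $\Pi_\pm$ and $P_\pm$ are meromorphic at $p$, and so they are rational in $z$. We use the local coordinate $w=\sqrt{\Delta'(p)/p}\,(z-p)$, for which
$$\operatorname{Res}_p\frac{\Delta}{w^2}\frac{dz}z=1. \tag{2.3}$$

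Let $\alpha_\pm(z)$ be meromorphic rows of type $\pm$, fixed by $\Pi_\pm$ and with bodies $e_\pm$. They normalise the left eigenvectors by $\phi_i=\alpha_{s_i}\pi_i$. Let $\Phi$ be the matrix with rows $\phi_i$. In the frame above,
$$\Phi=\operatorname{diag}(f_+,f_-,f_j)\,(e^X\oplus I).$$
The $f$'s are even and meromorphic. Their bodies are holomorphic and nonzero, because $\bar B_\pm\neq0$ at a crossing.

We say that $\alpha_\pm$ are *adapted* at $p$ if
$$\Phi=D\,(e^{Z/w}\oplus I)\,G,\qquad Z=\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix},\qquad D=\operatorname{diag}\big(1,1,(\lambda_j-\mu_{s_j})^{-1}\big), \tag{2.4}$$
where $\xi,\eta$ are odd and independent of $z$, and $G$ is holomorphic and invertible. The definition does not depend on the frame.

**Lemma 1.** *Let $b_k$ and $c_k$ be the coefficients of $w^k$ in $f_+\beta/(f_-\Delta)$ and $-f_-\gamma/(f_+\Delta)$. The rows $\alpha_\pm$ are adapted at $p$ if and only if the $m+n$ functions*
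$$\log f_\pm-\frac{b_{-1}c_0-b_0c_{-1}}{2w},\qquad \log f_j+\log(\lambda_j-\mu_{s_j}) \tag{2.5}$$
*are holomorphic at $p$. In that case $\xi=b_{-1}$, $\eta=c_{-1}$ and $\eta\xi=\nu$.*

*Proof.* The statement about $f_j$ is immediate. For the $2\times2$ block, either condition makes $\kappa=f_+/f_-$ holomorphic; in the case of (2.4), take Berezinians. Then
$$\operatorname{diag}(f_+,f_-)\,e^X=f_-\,e^{Z'/w+Y}\operatorname{diag}(\kappa,1),$$
where $Z'$ has off-diagonal entries $b_{-1},c_{-1}$ and $Y$ is holomorphic with zero diagonal. By (2.1),
$$e^{Z'/w+Y}=e^{Z'/w}\,e^Y e^{-[Z',Y]/2w},$$
and $[Z',Y]$ is a scalar whose value at $p$ is $b_{-1}c_0-b_0c_{-1}$.

So (2.4) says that $f_-e^{-[Z',Y]/2w}e^{-Z/w}e^{Z'/w}$ is holomorphic. This matrix is a scalar multiple of $e^{(Z'-Z)/w}$, and the ratios of its off-diagonal to its diagonal entries are the entries of $(Z'-Z)/w$. It is therefore holomorphic exactly when $Z=Z'$ and $f_-e^{-[Z',Y]/2w}$ is holomorphic. Finally, $c_{-1}b_{-1}$ is the value of $w^2\beta\gamma/\Delta^2$ at $p$, which is $\nu$. ∎

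Near $0$ and near $\infty$ we number the eigenvalues so that $\lambda_i$ takes the value $L_{ii}$ at that point.

**Lemma 2.** *There is exactly one pair of rational rows $\alpha_\pm$ as above that is holomorphic on the Riemann sphere away from the crossings, is adapted at every crossing, and satisfies $\alpha_\pm(\infty)=e_\pm\pi_{i_\pm}(\infty)$.*

*Proof.* The rows $e_\pm\Pi_\pm$ satisfy the conditions modulo $\mathfrak n$. Suppose that the principal parts of (2.5) and the error at $\infty$ lie in $\mathfrak n^d$. Add $v_\pm\Pi_\pm$ to $\alpha_\pm$. Here $v_\pm$ is a rational row supported on the indices of sign $\pm$, with even coefficients in $\mathfrak n^d$ and poles only at the crossings.

Let $\psi_i$ be the right eigenvectors of $\bar L$ with $e_{s_i}\psi_i=1$. Modulo $\mathfrak n^{d+1}$, each $\log f_i$ changes by $v_{s_i}\psi_i$, and the other terms in (2.5) do not change. The $\psi_i$ of each sign form a holomorphic frame near a crossing. Hence the conditions modulo $\mathfrak n^{d+1}$ prescribe exactly the principal parts of $v_\pm$ at the crossings and its value at $\infty$. These data determine one rational row.

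Existence and uniqueness follow by induction on $d$. Only even $d$ contribute, so the recursion ends after at most $Nmn$ steps. ∎

Only algebraic operations were used, and the result is unique. Thus $\alpha_\pm$ depend rationally on the entries of $L$.

**The coordinates.** The rows $\phi_i$ with $i\ne i_\pm$ vanish at $\infty$, and by (a) they vanish to first order only. Near $0$ and $\infty$ put
$$F_i=(\phi_i)_i\prod_{j>i,\ s_j=s_i}(\lambda_i-\lambda_j).$$
Let $F_i^\infty$ be the value at $\infty$ of $F_i$ if $i=i_\pm$, and of $zF_i$ otherwise. Define
$$t_i=\tfrac12\log\big(F_i(0)F_i^\infty\big). \tag{2.6}$$
The two quantities $t_{i_\pm}$ can be taken nilpotent. We multiply $\alpha_\pm$ by $e^{-t_{i_\pm}}$, so that henceforth $t_{i_\pm}=0$. By Lemma 1 the rows remain adapted. Each crossing $p_k$ now gives odd variables $\xi_k,\eta_k$ through (2.4).

Let $T(z)$ be the supermatrix with rows
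$$\alpha_+L^j\quad(0\le j<m),\qquad \alpha_-L^j\quad(0\le j<n),$$
and let $B_\pm$ be the determinants of its two even blocks. Then $T=V\Phi$, where $V$ is the direct sum of the Vandermonde matrices of the two sets of eigenvalues.

Near each of the $g_\pm$ simple zeros of $\bar B_\pm$ in $\mathbb C^*$, the function $B_\pm$ has one zero $x_j$, and exactly one row $\phi_i$ vanishes there. We put $y_j=\lambda_i(x_j)$ and $\sigma_j=s_i$.

**Theorem 1.** *Near every admissible point, the Casimirs and the variables*
$$x_j,y_j\ \ (1\le j\le g),\qquad t_i,h_i\ \ (i\ne i_\pm),\qquad \xi_k,\eta_k\ \ (1\le k\le Nmn)$$
*are coordinates. Their only nonzero brackets are*
$$\{y_j,\log x_j\}=\sigma_j,\qquad \{h_i,t_i\}=s_i,\qquad \{\xi_k,\eta_k\}=1. \tag{2.7}$$

*Proof.* Replace $L$ by $M$ in the rows of $T$. By (a), the resulting matrix $\tilde T$ is holomorphic and invertible at each $a_J$. It conjugates $M$ to a direct sum of two companion matrices, whose nonconstant entries modulo $A$ are given by the Casimirs. Varying these entries with $\tilde T$ fixed shows that the Casimirs are independent.

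Each level set of the Casimirs is therefore locally an orbit, of dimension
$$\big(Nm(m-1)+Nn(n-1)\ \big|\ 2Nmn\big).$$
On it we may take $\Gamma=\tilde T^{-1}$ in (1.3). Since $\tilde T^{-1}\delta\tilde T=T^{-1}\delta T$, we obtain
$$\theta=\sum_J\operatorname{Res}_{a_J}\Omega,\qquad \Omega=\operatorname{str}(L\,T^{-1}\delta T)\frac{dz}z.$$
The differential $\Omega$ is rational in $z$. Its other poles are at the $x_j$, the $p_k$, $0$ and $\infty$.

Put $\Lambda=\operatorname{diag}(\lambda_i)$. Lagrange interpolation gives $(V^{-1}\delta V)_{ii}=\delta\lambda_i\sum(\lambda_i-\lambda_j)^{-1}$, summed over $j\ne i$ with $s_j=s_i$. Hence
$$\operatorname{str}(LT^{-1}\delta T)=\operatorname{str}(\Lambda\,\delta\Phi\,\Phi^{-1})+\sum_{i<j,\ s_i=s_j}s_i\big[\delta\lambda_j+\lambda_i\,\delta\log(\lambda_i-\lambda_j)\big]. \tag{2.8}$$
Each square bracket is symmetric in $i$ and $j$. We now compute the residues, writing $\equiv$ for equality modulo exact forms on the orbit.

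*At $x_j$.* One row of $\Phi$ has the factor $z-x_j$, and the matrix left after removing it is holomorphic and invertible. The sum in (2.8) is holomorphic by (b). Thus
$$\operatorname{Res}_{x_j}\Omega=-\sigma_jy_j\,\delta\log x_j.$$

*At $0$ and $\infty$.* The matrix $\Phi(0)$ is lower triangular. After the rows $i\ne i_\pm$ are multiplied by $z$, which does not affect (2.8), $\Phi(\infty)$ is upper triangular. Both are invertible. By (1.1) and (2.8),
$$\begin{aligned}(\operatorname{Res}_0+\operatorname{Res}_\infty)\,\Omega&\equiv\sum_i s_i\big[(K_i-\tfrac12h_i)\,\delta\log F_i(0)-(K_i+\tfrac12h_i)\,\delta\log F_i^\infty\big]\\&\equiv-\sum_{i\ne i_\pm}s_ih_i\,\delta t_i.\end{aligned}$$

*At a crossing.* Insert (2.4) in (2.8). The factor $G$ contributes $\operatorname{str}(GLG^{-1}\,\delta G\,G^{-1})$, which is holomorphic. The factor $D$ contributes
$$-\sum_j s_j\lambda_j\,\delta\log(\lambda_j-\mu_{s_j}).$$
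This cancels the logarithmic terms of those brackets in (2.8) that involve $\mu_\pm$. What remains of those brackets is $(m-1)\delta\mu_+-(n-1)\delta\mu_-$, whose residue is exact. The other brackets are holomorphic.

For the middle factor, (2.1) gives
$$\delta(e^{Z/w})\,e^{-Z/w}=\delta(Z/w)+\frac{\xi\,\delta\eta+\eta\,\delta\xi}{2w^2}\,I.$$
The first term has zero diagonal, and $\mu_+-\mu_-=\Delta$. By (2.3),
$$\operatorname{Res}_p\Omega\equiv\tfrac12(\xi\,\delta\eta+\eta\,\delta\xi)\equiv\eta\,\delta\xi.$$

The residue theorem now yields
$$\theta\equiv\sum_j\sigma_jy_j\,\delta\log x_j+\sum_{i\ne i_\pm}s_ih_i\,\delta t_i-\sum_k\eta_k\,\delta\xi_k. \tag{2.9}$$
The numbers of even and odd variables in (2.9) equal the even and odd dimensions of the orbit. Since the differential of $\theta$ is nondegenerate, they are coordinates on the orbit, with brackets (2.7). ∎

**The separation equations.** By construction $P_{\sigma_j}(x_j,y_j)=0$ and $\eta_k\xi_k=\nu_k$. To see that these relations separate the variables, we must express $P_\pm$ through a complete set of constants of the motion. Write $h$ for the collection of $h_i$ with $i\ne i_\pm$.

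**Theorem 2.** *Fix the Casimirs. There are even functions $H_1,\dots,H_g$ such that $P_\pm=\mathcal P_\pm(z,\lambda;H,h,\nu)$, with $\mathcal P_\pm$ holomorphic in $H,h$ and polynomial in $\nu$. The functions $H,h,\nu$ are in involution, and the equations*
$$\mathcal P_{\sigma_j}(x_j,y_j;H,h,\nu)=0,\qquad \eta_k\xi_k=\nu_k \tag{2.10}$$
*locally determine $H$ and $\nu$. Put*
$$W=\sum_j\sigma_j\int^{x_j}\lambda(z;H,h,\nu)\,\frac{dz}z,$$
*where $\lambda$ is the root of $\mathcal P_{\sigma_j}$ near $y_j$ and the lower limits are fixed nearby. Then*
$$\Big(H_j,\ \frac{\partial W}{\partial H_j}\Big),\qquad\Big(h_i,\ s_it_i+\frac{\partial W}{\partial h_i}\Big),\qquad \big(\hat\xi_k,\hat\eta_k\big)=\big(e^{-\partial W/\partial\nu_k}\xi_k,\ e^{\partial W/\partial\nu_k}\eta_k\big) \tag{2.11}$$
*are canonical coordinates on the orbit.*

*Proof.* The residue theorem for the sum of the eigenvalues of one sign gives
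$$\sum_{s_i=\pm}h_i=\text{const}+\sum_k\nu_k,$$
where the constant depends on the Casimirs. This determines $h_{i_\pm}$.

Consider the coefficient of $\lambda^{m-d}$ in $P_+$. It is rational in $z$. Its values at $0$ and $\infty$ are given by (1.1), and its $N_J$ leading Laurent coefficients at $a_J$ are given by the Casimirs. At $p_k$ it has a simple pole, with
$$\operatorname{Res}_{p_k}P_+\frac{dz}z=-\nu_k\prod_j\big(\lambda-\lambda_j(p_k)\big),$$
the product being over the other eigenvalues of sign $+$.

These conditions determine the coefficient when $d=1$. For $d\ge2$ they determine it up to a combination of the functions $z^kA^{1-d}$, $1\le k\le(d-1)N-1$. That leaves $g_+$ parameters in all, and $g_-$ for $P_-$. We take as the $H$'s the values of these coefficients at the appropriate number of fixed general points.

So far $P_\pm$ also depends on $p_k$ and the $\lambda_j(p_k)$, but only in terms containing $\nu_k$. Since $\nu_k^2=0$, these data are needed only modulo $\nu_k$. Modulo $\nu_k$ they can be read off from the polynomials obtained by putting $\nu_k=0$, which are regular at $p_k$. Induction on the number of $\nu$'s present eliminates them and gives $\mathcal P_\pm$.

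Now (2.10) expresses $y$ through $x,H,h,\nu$. The $y_j$ are independent coordinates by Theorem 1, so $\partial y/\partial H$ is invertible and (2.10) can be solved for $H$. Moreover,
$$\sum\sigma_jy_j\,\delta\log x_j\equiv\sum H_j\,\delta\frac{\partial W}{\partial H_j}+\sum h_i\,\delta\frac{\partial W}{\partial h_i}+\sum\nu_k\,\delta\frac{\partial W}{\partial\nu_k},$$
and
$$-\eta_k\,\delta\xi_k+\nu_k\,\delta\frac{\partial W}{\partial\nu_k}=-\hat\eta_k\,\delta\hat\xi_k.$$
Substituting in (2.9) and counting dimensions again proves that (2.11) are canonical coordinates. Involution follows because $\nu_k=\hat\eta_k\hat\xi_k$. ∎

This solves the equations of motion for any Hamiltonian $E(H,h,\nu)$, and in particular for every coefficient of (1.4). The variables conjugate to $H$ and $h$ are linear in time. The odd variables $\hat\xi_k$ and $\hat\eta_k$ evolve exponentially, with constant rates $-\partial E/\partial\nu_k$ and $\partial E/\partial\nu_k$.

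The $L$-operator is recovered from the separated variables by linear algebra. Equations (2.10) give $P_\pm$, and hence $V$, $D$ and the companion matrix $C=TLT^{-1}$. Consider the rational columns $\zeta(z)$ with the following properties:

- after the entry in row $\alpha_\pm L^j$ is multiplied by $A^j$, $\zeta$ has no finite poles except at the crossings;
- $(e^{-Z/w}\oplus I)D^{-1}V^{-1}\zeta$ is holomorphic at each crossing;
- the component of $V^{-1}\zeta$ belonging to $y_j$ vanishes at $x_j$;
- $V^{-1}\zeta$ is holomorphic at $\infty$, and its components $i\ne i_\pm$ vanish there.

These conditions say that $T^{-1}\zeta$ is holomorphic everywhere, and so constant. A basis of solutions therefore gives $T$ up to a constant right factor. Triangularity at $0$ and $\infty$ together with (2.6) fixes this factor up to a diagonal matrix of signs, and $L=T^{-1}CT$.

We give two examples.

**A. The case $m=2$, $n=0$, of any signature.** There are no crossings and $\alpha_+=e_+$. We find
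$$L_{21}(x_j)=0,\qquad y_j=L_{11}(x_j),\qquad e^{2t_1}=L_{21}(0)\lim_{z\to\infty}zL_{21}(z).$$
For simple poles, $K=0$ and traceless spins, $L$ is the operator of [1] up to transposition, a diagonal gauge transformation and a factor $2$. The variables of [1] are then $\frac12\log x_j$ and $2y_j$, with last pair $t_1+\text{const}$ and $h_1$. We did not require $\bar M(a_J)$ to be diagonalisable, so the orbits with vanishing Casimirs used there are included.

**B. The case $m=n=1$, of any signature.** Here $g=0$, and (2.2) holds globally with $l=L$. The ratio $f_+/f_-$ has no poles, so it is constant, and $t_{i_\pm}=0$ makes it $1$. Thus
$$\xi_k=\frac{\beta(p_k)}{\sqrt{p_k\Delta'(p_k)}},\qquad \eta_k=-\frac{\gamma(p_k)}{\sqrt{p_k\Delta'(p_k)}}.$$
These are the familiar free fermions of the $gl(1|1)$ magnet. In this case the $p_k$ depend only on the Casimirs. In higher rank they depend on the constants of the motion, and by (2.11) the fermions are coupled to the motion on both curves.

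## 3. The XYZ Supermagnet

Lemma 1 and the residues at the $x_j$ and $p_k$ are local, so they apply on an elliptic curve $\mathbb C/(\mathbb Z+\tau\mathbb Z)$. We replace $dz/z$ by $du$ throughout and take $w=\sqrt{\Delta'(p)}\,(u-p)$.

Let $m=n=r\ge2$. Let $I_1,I_2$ be the $r\times r$ clock and shift matrices, with $I_1I_2=e^{2\pi i/r}I_2I_1$. Put
$$U=I_1\oplus I_1,\qquad Q=e^{-2\pi iq_+}I_2\oplus e^{-2\pi iq_-}I_2,$$
where $r(q_+-q_-)\notin\mathbb Z+\tau\mathbb Z$. The $L$-operator satisfies
$$L(u+1)=UL(u)U^{-1},\qquad L(u+\tau)=QL(u)Q^{-1}. \tag{3.1}$$
It has poles of orders $N_J$ at points $a_J$, with $N\ge2$, subject to the Casimir condition $\sum_J\operatorname{Res}_{a_J}\operatorname{str}L\,du=0$. The traces of its blocks are elliptic functions, so we also allow a simple pole at a fixed point $u_*$, with scalar residue $-\chi I$, where
$$r\chi=\sum_J\operatorname{Res}_{a_J}\operatorname{tr}L_\pm\,du.$$

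Expand each block in the basis $I_1^aI_2^b$. Only the two traces are sections of a trivial line bundle. Hence $L$ is determined by its principal parts at the $a_J$, by $q_\pm$, and by
$$c_\pm=\int_{u_0}^{u_0+1}\operatorname{tr}L_\pm\,du,$$
taken along the lower side of a fixed period parallelogram. The principal parts have the bracket (1.2), and $\{c_\pm,q_\pm\}=\pm1$. One such extra pair is also used for ordinary matrices in [7].

The operator $L$ involves $q_\pm$ only through $q_+-q_-$. Spectral invariants that are unchanged by adding a constant scalar to $L$ involve $c_\pm$ only through $c_+-c_-$. These two differences commute, so such invariants are Hamiltonians of the spins alone.

We require the normalising rows to satisfy
$$\alpha_\pm(u+1)=\alpha_\pm(u)U^{-1},\qquad \alpha_\pm(u+\tau)=e^{-2\pi iu/r}\alpha_\pm(u)Q^{-1}. \tag{3.2}$$
On each block, (3.2) defines a bundle of rank $r$ and degree $1$ whose only endomorphisms are scalars. By Atiyah [14], such a bundle has $\dim H^0=1$ and $H^1=0$. Its holomorphic section replaces $e_\pm$.

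Now $\bar B_\pm$ has $1+\frac12Nr(r-1)$ zeros and $\bar R$ has $Nr^2$ zeros, provided their poles at the $a_J$ have maximal order. None of them has a pole at $u_*$. We call a point admissible if these orders are maximal, the zeros of $\bar B_+\bar B_-\bar R$ are simple and different from $u_*$, and (b) holds with $u_*$ in place of $0$ and $\infty$. At $u_*$ the scalar pole is subtracted first. Since $N\ge2$, the evaluation maps are again onto, so a general point is admissible.

Because $H^1=0$, the recursion of Lemma 2 produces adapted rows, unique up to constant factors. The function $\operatorname{Ber}T$ is holomorphic and invertible at $u_*$, since the Vandermonde determinants involve only differences of eigenvalues. We rescale $\alpha_+$ so that $\operatorname{Ber}T(u_*)=1$, and define $x_j,y_j,\xi_k,\eta_k$ as before.

**Theorem 3.** *Near every admissible point, the $2+Nr(r-1)$ pairs $(x_j,y_j)$ and the $Nr^2$ pairs $(\xi_k,\eta_k)$ are coordinates on the symplectic leaf. Their only nonzero brackets are $\{y_j,x_j\}=\sigma_j$ and $\{\xi_k,\eta_k\}=1$. Theorem 2 holds with the $h_i$ omitted.*

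*Proof.* By (3.1) and (3.2), the differential $\Omega=\operatorname{str}(LT^{-1}\delta T)\,du$ has period $1$, and
$$\Omega(u+\tau)-\Omega(u)=2\pi i\,(\operatorname{tr}L_+\,\delta q_+-\operatorname{tr}L_-\,\delta q_-)\,du.$$
The sum of its residues in the parallelogram is therefore $-c_+\delta q_++c_-\delta q_-$. By (2.8),
$$\operatorname{Res}_{u_*}\Omega\equiv-\chi\,\delta\log\operatorname{Ber}T(u_*)=0.$$
The other residues are those found in Section 2. Hence
$$\theta+c_+\delta q_+-c_-\delta q_-\equiv\sum_j\sigma_jy_j\,\delta x_j-\sum_k\eta_k\,\delta\xi_k.$$
The leaf has dimension $(2Nr(r-1)+4\,|\,2Nr^2)$, which proves the statement about the coordinates.

For the separation equations, the residue theorem gives $r\chi=\text{const}+\sum\nu_k$. The polynomial $P_\pm(u,\lambda-\chi/(u-u_*))$ is regular at $u_*$. This fixes the principal part at $u_*$ of each coefficient of $P_\pm$ in terms of the preceding coefficients. The coefficient of $\lambda^{r-d}$ is then free up to an elliptic function with poles of order at most $(d-1)N_J$ at the $a_J$. This gives one parameter for $d=1$ and $(d-1)N$ parameters for $d\ge2$, or $1+\frac12Nr(r-1)$ for each sign. The rest of the proof of Theorem 2 is unchanged. ∎

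Deleting one block, setting $\chi=0$ and dropping $u_*$ recovers the known separation of the ordinary elliptic magnet [5–7].

The construction also covers the rational $r$-matrix, for all $m$ and $n$. Take $L$ to be the sum of its principal parts and a diagonal matrix $K$ with distinct entries. Use $dz$ in place of $dz/z$, omit the conditions at $z=0$, and put
$$h_i=\sum_J\operatorname{Res}_{a_J}L_{ii}\,dz,\qquad t_i=\log F_i^\infty.$$
At infinity $\lambda_i=K_i+h_i/z+O(z^{-2})$, and $\Phi$ is a diagonal matrix times $I+O(z^{-1})$, the correction having zero diagonal. So (2.8) gives $\operatorname{Res}_\infty\Omega\equiv-\sum s_ih_i\,\delta t_i$. The free part of the coefficient of $\lambda^{m-d}$ is spanned by $z^kA^{1-d}$ with $0\le k\le(d-1)N-2$. Theorems 1 and 2 follow, with $x_j$ in place of $\log x_j$.

The rational case also shows that a correction such as that of Lemma 2 is necessary. Let $m,n\ge2$ and use the uncorrected rows $e_\pm\Pi_\pm$. Coordinates $x,x'$ on the two curves are then zeros of $e_+\psi(z)$ and $e_-\psi'(z')$, where $\psi,\psi'$ are right eigenvectors of signs $+$ and $-$.

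Let $\mathcal R,\mathcal R'$ be the corresponding reduced resolvents of $L(z)$ and $L(z')$. At their zeros the two functions have gradients $X=\psi e_+\mathcal R$ and $Y=-\psi'e_-\mathcal R'$, which satisfy $[L(z),X]=\psi e_+$ and $[L(z'),Y]=-\psi'e_-$. Their bracket is
$$\frac{\operatorname{str}\big([X,Y](L(z)-L(z'))\big)}{z'-z}=\frac{(e_-\psi)(e_+\mathcal R\psi')-(e_+\psi')(e_-\mathcal R'\psi)}{z'-z}.$$
Since $N\ge2$, the odd entries of $L(z)$ and $L(z')$ are independent. Set the former equal to zero, so that $e_-\psi=0$. To lowest order, $e_+\psi'$ and $e_-\mathcal R'\psi$ are nonzero linear forms in the two different odd blocks of $L(z')$. Their product is nonzero, so $\{x,x'\}\ne0$ for the constant normalisation.
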